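\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm,textheight=22cm,centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbf{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\gK}{\mathbf{K}}
\newcommand{\gZ}{\mathbf{Z}}
\newcommand{\Cond}{\mathbf{C}}
\newcommand{\Dis}{\mathrm{D}}
\newcommand{\Nr}{\mathrm{Nr}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\vo}{\mathfrak{o}}
\newcommand{\vp}{\mathfrak{p}}
\newcommand{\iq}{\mathfrak{q}}
\newcommand{\iN}{\mathfrak{n}}
\newcommand{\il}{\mathfrak{l}}
\newcommand{\im}{\mathfrak{m}}
\newcommand{\id}{\mathfrak{d}}
\newcommand{\ie}{\mathfrak{e}}
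\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Hk}{\mathsf{T}}
\newcommand{\chio}{\chi^{\circ}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator*{\Res}{Res}

\title{A short proof of an explicit Burgess bound for $\GL_2\times\GL_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wu's explicit subconvex bound for $L(1/2,\pi\otimes\chi)$ over a number field, in the stronger form $\Cond(\pi_{\fin})^{3/4+\epsilon}\Cond(\chi)^{3/8+\epsilon}$. The dependence on $\Cond(\pi_\infty)$ and on the discriminant is polynomial, and that on the degree is exponential. We estimate the character sums in the amplified pre-trace inequality in mean square, by Bessel's inequality. No spectral expansion, Weil bound or stationary phase expansion is needed.
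\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Geometric Side of Amplification}

Amplification entered the study of twisted $L$-functions with Duke, Friedlander and Iwaniec \cite{DFI93}. Its plainest form is the inequality that Iwaniec and Sarnak \cite{IS95} used for sup-norms. For a cusp form $\varphi\in\pi$ on $\GL_2$ over a number field $\F$ and a test function $f$, it reads
\begin{equation}\label{PreTrace}
|\pi(f)\varphi(g)|^2\le\|\varphi\|^2\sum_{\gamma\in\PGL_2(\F)}(f*f^*)(g^{-1}\gamma g),\qquad f^*(g)=\overline{f(g^{-1})}.
\end{equation}
One builds into $f$ a combination of Hecke operators that multiplies $\varphi$ by a large number. The work then lies in finding cancellation on the right.

Proofs of Burgess-type bounds for $L(1/2,\pi\otimes\chi)$ have drawn their cancellation from two sources. The first is spectral theory, either through shifted convolution sums \cite{BHM07,BH10} or through the periods of Venkatesh and Michel--Venkatesh \cite{Ve10,MV10,Wu14}. It gives the exponent $1/2-(1-2\theta)/8$ of $\Cond(\chi)$, where $\theta$ is an exponent towards the Ramanujan conjecture. Wu \cite{Wu17} made the dependence on $\pi$ explicit, using an average of central values over the spectrum and an $\mathrm{L}^4$-norm bound from the triple product formula.

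The second source is algebraic geometry, which gives the exponent $3/8$. Over $\mathbb{Q}$ this is due to Bykovski\u{\i} \cite{By96} and Blomer--Harcos \cite{BH08}; see also \cite{FKM15}, and \cite{AHLS20} for a simple proof for prime modulus. Over number fields it is due to Yang \cite{Ya23}, with refinements in \cite{Ya26}. Yang's work is the closest to ours. It rests on a regularized relative trace formula, square-root cancellation for trace functions, and microlocal analysis at the infinite places.

We show that neither source is needed. The main bound is Theorem \ref{MainThm}. It contains Wu's theorem, which we now recall. Let $\Cond(\pi_{\fin})^\flat$ be the product of the norms of the primes where $\pi$ ramifies. Let $\Cond_{\fin}(\pi,\chi)$ and $\Cond_{\fin}[\pi,\chi]$ be the products of $\Nr(\vp)$ and of $\Cond(\pi_\vp)$, respectively, over the primes where both $\pi$ and $\chi$ ramify.

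\begin{corollary}[{\cite[Theorem 2.1]{Wu17}}]\label{WuBd}
For an absolute constant $C$ and every $\epsilon>0$,
\begin{align*}
L(1/2,\pi\otimes\chi)\ll_{\F,\epsilon}{}&(\Cond(\pi_{\fin})\Cond(\chi))^\epsilon\,\Cond(\pi_\infty)^C\,\Cond(\chi)^{\frac12}\\
&\cdot\max\Big\{\Cond(\pi_{\fin})^{\frac34}(\Cond(\pi_{\fin})^\flat)^{\frac1{16}}\Cond_{\fin}[\pi,\chi]^{\frac18}\Cond(\chi)^{-\frac{1-2\theta}8},\\
&\qquad\qquad\Cond(\pi_{\fin})^{\frac76}(\Cond(\pi_{\fin})^\flat)^{\frac1{12}}\Cond_{\fin}(\pi,\chi)^{\frac\theta3}\Cond(\chi)^{-\frac16}\Big\}.
\end{align*}
The implied constant is polynomial in the discriminant of $\F$ and exponential in its degree.
\end{corollary}

The exponent $3/8$ in Theorem \ref{MainThm} is not new, and \cite[Theorem B]{Ya23} is sharper in $\Cond(\pi_{\fin})$. Our contribution is the proof.

\subsection{A Mean Square in Place of Weil's Bound}

To see the idea, take $\F=\mathbb{Q}$, $\pi$ of level one, and $\chi$ of prime conductor $q$. The terms of \eqref{PreTrace} are indexed by integral matrices $\gamma=\mat abcd$ of determinant $\ell$ with entries $O(\sqrt\ell)$. They carry the correlation sums
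\[
I(\gamma)=\frac1q\sum_{x\bmod q}\chi(ax+b)\,\overline\chi(x)\,\overline\chi(cx+d),
\]
as in \cite{FKM15}. If $q\nmid abcd$, then $|I(\gamma)|$ is a function $m(t)$ of the residue of $t=bc/\ell$ modulo $q$. Weil's bound gives $m(t)\ll q^{-1/2}$ for generic $t$. Orthogonality alone gives $\sum_{t\bmod q}m(t)^2\ll1$.

The Burgess exponent calls for an amplifier of length $q^{1/4}$, so that $\ell\le q^{1/2}$. There are about $q$ fractions of height at most $q^{1/2}$, and each residue class contains $O(1)$ of them. So in exactly the range required, the mean square is as good as Weil's bound. It also holds, with one proof, for prime powers and at the infinite places, since it never has to locate a critical point.

This spacing of small fractions is familiar from Burgess's method \cite{Bu63}. We have not seen it used to dispense with Weil's bound.

\subsection{Test Functions and the Amplifier}

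The other ingredients are known. Our test vector is an average of the unipotent translates of \cite{Ve10,MV10}, and we truncate the period in their manner. At finite places the test function is a variant of Yang's. We bound the period by the size of its integrand, so no regularization occurs; Hu and Saha \cite{HS20} obtain subconvexity from a pointwise bound in a related setting. The amplifier is compared directly with the norm of the cusp form, by a positivity argument in the spirit of \cite{Br06}. This avoids Siegel-type lower bounds and keeps the dependence on $\F$ under control.

\subsection{Organization of the Paper}

In \S2 we state the main bound and deduce it from local and global estimates. The local ones, including the mean square, are proved in \S3, and the global ones in \S4. The Appendix records lattice point counts and the convex bound with the uniformity in $\F$ that we need.

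\section{Sketch and First Reductions}

\subsection{Notations and Main Result}

\begin{itemize}
\item $\F$ has degree $d_\F$, absolute discriminant $\Dis$ and adele ring $\A$. We write $|\cdot|_v$ for the normalized absolute value and $|\cdot|$ for the usual one on $\mathbb{C}$. We put $q_\vp=\Nr(\vp)$, and $q_v=2$ for $v\mid\infty$.
\item $\pi$ is a unitary cuspidal representation of $\GL_2(\A)$, with central character $\omega$ and conductor $\iN$. We put $N=\Nr(\iN)=\Cond(\pi_{\fin})$ and write $L(s,\pi)=\sum\lambda(\il)\Nr(\il)^{-s}$.
\item $\chi$ is a unitary Hecke character of conductor $\iq$. We put $Q_v=\Cond(\chi_v)$ and $Q=\prod_vQ_v=\Cond(\chi)$.
\item $S$ consists of the infinite places and the primes dividing $\iq$, and $\Sigma=S\cup\{\vp\mid\iN\}$. A superscript on an $L$-function removes Euler factors.
\item $\psi_v(x)=e^{2\pi i\,\mathrm{Tr}(x)}$ for $v\mid\infty$, and $\psi_\vp$ has conductor $\vo_\vp$. Additive measures are self-dual. The groups $\vo_\vp^\times$ and $\PGL_2(\vo_\vp)$ have volume $1$. At infinite places $d^\times y=dy/|y|_v$, and the measure on $\PGL_2$ is fixed in \S\ref{Arch}.
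\item $n(x)=\mat1x01$, $a(y)=\mat y001$, $\gK_\vp=\GL_2(\vo_\vp)$, and $\gZ$ is the center. Test functions transform by $\omega^{-1}$ under $\gZ$ and are integrated modulo $\gZ$.
\end{itemize}

For $v\mid\infty$ there is $\mu_v\in\F_v$ with $\chi_v(e^z)=\psi_v(-\mu_vz)$ for all $z\in\F_v$. We take $Q_v=(1+|\mu_v|)^{[\F_v:\R]}$, and normalize $\Cond(\pi_v)\ge1$. Other usual conventions change the conductors by a factor $e^{O(d_\F)}$.

Constants in $\ll$ and $O(\cdot)$ are absolute unless indicated. We write $X\lesssim Y$ if, for an absolute constant $A$ and every $\epsilon>0$,
\[
|X|\le c(\epsilon)^{d_\F}(\Dis\,\Cond(\pi_\infty))^A(NQ)^\epsilon\,Y.
\]
Only $O_M(d_\F)$ places have $q_v\le M$. Hence, for integers $m_v\ge0$ almost all zero, we have the divisor bound
\begin{equation}\label{DivBd}
\prod\nolimits_v(1+m_v)\le c(\epsilon)^{d_\F}\prod\nolimits_vq_v^{\epsilon m_v}.
\end{equation}
In particular, a product over $\Sigma$ of bounded factors is $\lesssim1$. Also $\sum_{\Nr(\il)\le Q}\Nr(\il)^{-1}\le Q^\epsilon\zeta(1+\epsilon)^{d_\F}$, so this sum is $\lesssim1$. We use these facts freely.

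\begin{theorem}\label{MainThm}
We have $L(1/2,\pi\otimes\chi)\lesssim N^{3/4}Q^{3/8}$.
\end{theorem}

\begin{proof}
Take the cusp form $\varphi$ and its period $\cZ(s)$ from \S\ref{Setup}. By \eqref{Hecke}, Proposition \ref{MainLoc}(1) and fact (b) below, $L(1/2,\pi\otimes\chi)\lesssim Q^{1/2}|\cZ(0)|$. Lemma \ref{Trunc} gives
\[
\cZ(0)\lesssim N^{3/4}Q^{-1/8}+\sup\nolimits_y|\varphi(a(y))|,
\]
where $y$ runs over the ideles with
\begin{equation}\label{Range}
\big|\log|y|_\A\big|\le\tfrac14\log Q+6d_\F.
\end{equation}
By Proposition \ref{MainPt}, the supremum is also $\lesssim N^{3/4}Q^{-1/8}$.
\end{proof}

Corollary \ref{WuBd} follows, because the first entry of its maximum is at least $N^{3/4}Q^{-1/8}$.

\subsection{Setup}\label{Setup}

A pure tensor $\phi\in\pi$ is specified by its Kirillov functions $W_{\phi,v}$ through
\[
\phi(a(y))=\sum_{\xi\in\F^\times}\prod\nolimits_vW_{\phi,v}(\xi\delta_vy_v),
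\]
where $\delta$ is a finite idele generating the different. We use the Hecke and Rankin--Selberg theories for $\GL_2$ \cite{JL70,Ja72}, and the following standard facts.

\begin{itemize}
\item[(a)] \emph{New vectors} \cite{JPS81}. Let $\gK_0\subset\gK_\vp$ be the subgroup whose lower left entry lies in $\iN\vo_\vp$. There is a vector $W^{\mathrm{new}}_\vp$, supported on $\vo_\vp$, equal to $\lambda(\vp^j)q_\vp^{-j/2}$ on $\varpi^j\vo_\vp^\times$. The group $\gZ\gK_0$ acts on it by a unitary character $\widetilde\omega$, which on $\gK_0$ depends only on the lower right entry. The function $e_\vp=\vol(\gK_0)^{-1}\widetilde\omega^{-1}1_{\gZ\gK_0}$ fixes $W_\vp^{\mathrm{new}}$, and satisfies $e_\vp*e_\vp^*=e_\vp$ and $|e_\vp|\le2\Cond(\pi_\vp)$.

\item[(b)] \emph{Local parameters.} The exponent $\theta=1/4$ is admissible at all places \cite{GJ78}. So the inverse roots of $L_\vp(s,\pi\otimes\chi)$ have modulus at most $q_\vp^{1/4}$, and at most one has modulus greater than $1$. Those of $L_\vp(s,\pi\times\widetilde\pi)$ have modulus at most $q_\vp^{1/2}$. The arithmetic conductors of $\pi\otimes\chi$ and $\pi\times\widetilde\pi$ are at most $N\,\Nr(\iq)^2$ \cite{BuH97} and $N^2$ \cite[Theorem B.1]{BTZ22}.

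\item[(c)] \emph{Volumes.} The volume of $\PGL_2(\F)\backslash\PGL_2(\A)$ is $V_2=e^{O(d_\F)}\Dis^{3/2}$. That of $\F^\times\backslash\A^{(1)}$ is $V_1=e^{O(d_\F)}\Dis^{1/2}\Res_{s=1}\zeta_\F$. The regulator divided by the number of roots of unity is $\gg1$ \cite{Fr89}, so $\Res_{s=1}\zeta_\F\gg\Dis^{-1/2}$. Lemma \ref{Convex} gives $V_1\lesssim1$.

\item[(d)] \emph{Norms} (Rankin--Selberg; see \cite[\S2.2]{MV10}). If $\phi$ is new outside $\Sigma$, then
\[
\|\phi\|^2=\frac{V_2}{V_1}\,\cR\prod_{v\in\Sigma}\|W_{\phi,v}\|^2,\qquad\cR:=\Res_{s=1}\sum_{(\il,\iN\iq)=1}\frac{|\lambda(\il)|^2}{\Nr(\il)^s}.
\]
Here $\|W\|^2=\int|W|^2d^\times y$. By (b), $\|W_\vp^{\mathrm{new}}\|\ll1$.
\end{itemize}

For $v\in S$ we define functions $\chio_v,u_v,W_v$ on $\F_v$, with $\chio_v(0)=0$.
\begin{itemize}
\item If $v=\vp$ and $Q_\vp=q_\vp^r$, put $\chio_\vp=u_\vp=\chi_\vp1_{\vo_\vp^\times}$ and $W_\vp(y)=W_\vp^{\mathrm{new}}(\varpi^ry)$.
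\item If $v\mid\infty$, put $\chio_v=\chi_v$, $u_v=\chi_vw$ and $W_v(y)=w(y/T_v)$. Here $w\ge0$ is a fixed nonzero smooth function supported close to $1$. The number $T_v\in\F_v^\times$, with $|T_v|_v\asymp Q_v$, is chosen in \S\ref{Arch}.
\end{itemize}
Let $\varphi\in\pi$ be new outside $S$, and at $v\in S$ let its Kirillov function be
\[
\int u_v(x)\,\pi_v(n(x))W_v\,dx=\widehat u_vW_v,\qquad\widehat u_v(y):=\int u_v(x)\psi_v(xy)\,dx.
\]
Hecke's integral is then
\begin{equation}\label{Hecke}
\cZ(s):=\int_{\F^\times\backslash\A^\times}\varphi(a(y))\chi(y)|y|_\A^s\,d^\times y=\overline\chi(\delta)\,\Dis^sL^S(\tfrac12+s,\pi\otimes\chi)\prod_{v\in S}\cZ_v(s),
\end{equation}
where $\cZ_v(s)=\int\widehat u_v(y)W_v(y)\chi_v(y)|y|_v^s\,d^\times y$.

\subsection{Proofs of Main Bounds}

For finite $v\in S$, put $\Omega_v=\gK_v$, and let the only \emph{weight} be $\kappa=1_{\vo_v^\times}$. For $v\mid\infty$, let $\Omega_v$ consist of the matrices $\gamma$ such that the entries of $\gamma-1$ have modulus at most $1/10$. Here a \emph{weight} is a function $\kappa$ supported in $|x-1|\le1/10$ with $C^2$-norm at most $1$. For $\gamma=\mat abcd\in\Omega_v$ and $\xi\in\F_v$, put
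\[
I_v(\gamma,\kappa)=\int_{\F_v}\chio_v(ax+b)\,\overline{\chio_v(x)\,\chio_v(cx+d)}\,\kappa(x)\,dx,\qquad\rho_v(\xi)=\min\big(1,(Q_v|\xi|_v)^{-1}\big).
\]
We write $\rho=\prod_{v\in S}\rho_v$, a function on $\F_S=\prod_{v\in S}\F_v$.

\begin{proposition}\label{MainLoc}
Let $v\in S$.
\begin{itemize}
\item[(1)] We have $|\cZ_v(0)|\gg Q_v^{-1/2}$, and $\cZ_v(s)\ll Q_v^{\Re s-1/2}$ for $|\Re s|\le1/2$.

\item[(2)] The vector $\widehat u_vW_v$ is a sum of at most $16$ vectors $\pi_v(f_v)W_v'$, with $f_v$ continuous and compactly supported modulo $\gZ$. For finite $v$ there is one term, with $W_v'=W_v$. For infinite $v$ we have $\|W'_v\|\ll\Cond(\pi_v)^{O(1)}$. Each $f_v*f_v^*$ is supported in $\gZ\Omega_v$, and for each $\gamma\in\Omega_v$ there is a weight $\kappa$ with
\[
(f_v*f_v^*)(\gamma)\ll|I_v(\gamma,\kappa)|\cdot\begin{cases}\Cond(\pi_v)&\text{if }v<\infty,\\ \Cond(\pi_v)^{O(1)}&\text{if }v\mid\infty.\end{cases}
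\]

\item[(3)] Let $l(x)=cx+d$ and $l'(x)=c'x+d'$. For finite $v$, assume that $(c,d)$ and $(c',d')$ are primitive in $\vo_v^2$ and that $\kappa=1_{\vo_v^\times}$. For infinite $v$, assume that the coefficients and the $C^2$-norm of $\kappa$ are $O(1)$, and that $\kappa$ is supported in $|x|\le3$ away from the zeros of $ll'$. Then
\[
\int_{\F_v}\chio_v(l(x))\,\overline{\chio_v(l'(x))}\,\kappa(x)\,dx\ll\rho_v(cd'-c'd).
\]
\end{itemize}
\end{proposition}

\begin{proof}
See \S\ref{NonArch} for finite $v$ and \S\ref{Arch} for infinite $v$.
\end{proof}

From now on, $\il,\im,\im',\id,\ie$ denote integral ideals prime to $\iN\iq$. Fix an idele $y$. Let $\Gamma(\il)$ be the finite set of $\gamma\in\PGL_2(\F)$ such that, at every place, $a(y_v)^{-1}\gamma a(y_v)$ has a representative $\gamma_v\in\GL_2(\F_v)$ with
\[
\gamma_v\in\Omega_v\quad(v\in S),\qquad\gamma_v\in\mathrm{M}_2(\vo_v)\ \text{ and }\ (\det\gamma_v)\vo_v=\il\vo_v\quad(v\notin S).
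\]
For each such $\gamma$ we fix representatives and weights at the places in $S$, and put $I(\gamma)=\prod_{v\in S}I_v(\gamma_v,\kappa_{\gamma,v})$.

\begin{proposition}\label{MainPt}
If $y$ satisfies \eqref{Range}, then $\varphi(a(y))\lesssim N^{3/4}Q^{-1/8}$.
\end{proposition}

\begin{proof}
Let $\Hk_\il$ be the Hecke operator at the places outside $\Sigma$. As a function, it equals $\omega(z)^{-1}\Nr(\il)^{-1/2}$ at $zg$, where $z$ is central and $g$ is integral with determinant generating $\il$, and it vanishes elsewhere. It acts on the spherical vector by $\lambda(\il)$. By the Hecke relations, $\Hk_\im*\Hk_{\im'}^*$ is a combination of the $\Hk_{\im\im'/\id^2}$, for $\id\mid(\im,\im')$, with coefficients of modulus $1$.

Put $x_\il=\overline{\lambda(\il)}$ if $\Nr(\il)\le Q^{1/4}$, and $x_\il=0$ otherwise. Let $\cA=\sum|x_\il|^2$ and $f^\Sigma=\sum x_\il\Hk_\il$. Then
\[
|f^\Sigma*(f^\Sigma)^*|\le\sum_{\Nr(\il)\le Q^{1/2}}b_\il|\Hk_\il|,\qquad b_\il=\sum_\id\sum_{\im\im'=\il}|x_{\id\im}x_{\id\im'}|.
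\]
The triangle inequality in $\id$, Cauchy--Schwarz and the divisor bound give
\[
\Big(\sum_\il b_\il^2\Big)^{1/2}\lesssim\sum_\id\sum_\im|x_{\id\im}|^2\lesssim\cA.
\]

By Proposition \ref{MainLoc}(2), $\cA\varphi$ is a sum of at most $16^{d_\F}$ forms $\pi(f)\phi$ with
\[
f=f^\Sigma\prod_{v\in S}f_v\prod_{\vp\in\Sigma\setminus S}e_\vp.
\]
Facts (c) and (d) give $\|\phi\|^2\lesssim\cR$. We have
\[
\pi(f)\phi(g)=\int_{\PGL_2(\F)\backslash\PGL_2(\A)}\phi(g')\sum_{\gamma\in\PGL_2(\F)}f(g^{-1}\gamma g')\,dg',
\]
and Cauchy--Schwarz followed by unfolding yields \eqref{PreTrace} for $\phi$. At $g=a(y)$ it gives
\[
|\pi(f)\phi(a(y))|^2\lesssim\cR N\sum_{\Nr(\il)\le Q^{1/2}}\frac{b_\il}{\Nr(\il)^{1/2}}\sum_{\gamma\in\Gamma(\il)}|I(\gamma)|\lesssim\cR N\cA.
\]
The last step is Cauchy--Schwarz and Proposition \ref{Geom}. Thus $|\varphi(a(y))|^2\lesssim N\cR/\cA$. Finally, $\cR/\cA\lesssim N^{1/2}Q^{-1/4}$ by Lemma \ref{Ampl}.
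\end{proof}

\section{Local Choices and Estimations}

In \S\ref{NonArch} and \S\ref{Arch} we prove Proposition \ref{MainLoc}, omitting most subscripts $v$. Matrices act on the projective line by $\mat abcd\cdot x=(ax+b)/(cx+d)$.

\subsection{Non Archimedean Places}\label{NonArch}

Here $Q_v=q^r$ with $r\ge1$.

\subsubsection{Zeta Integrals}
The Gauss sum $\widehat u$ is supported on $\varpi^{-r}\vo^\times$. There $W=1$, and $\chi\widehat u$ is a constant of modulus $q^{-r/2}$. So $|\cZ_v(s)|=Q_v^{\Re s-1/2}$, which proves (1).

\subsubsection{Test Functions}
Let $J\subset\gK_0$ be the subgroup whose upper right entry lies in $\vp^r$. Since $a(\varpi^{-r})Ja(\varpi^r)\subset\gK_0$, it acts on $W$ by $\widetilde\omega$. Put $\nu=q^{-r}[\gK_0:J]\in[1,3/2]$, extend $u$ by $u(\infty)=0$, and define
\[
f(g)=\nu\,e_\vp(g)\,u(g\cdot0).
\]
The set of $k\in\gK_0$ with $k\cdot0\in\vo$ is the disjoint union of the cosets $n(x)J$, for $x\in\vo/\vp^r$. On such a coset $u(k\cdot0)=u(x)$. So, for a right $J$-invariant function $G$ supported on these cosets,
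\[
\frac\nu{\vol(\gK_0)}\int_{\gK_0}G(k)\,dk=\int_\vo G(n(x))\,dx.
\]
Taking $G(k)=u(k\cdot0)\widetilde\omega(k)^{-1}\pi(k)W$ gives $\pi(f)W=\widehat uW$. The function $f*f^*$ is supported in $\gZ\gK_0$. For $\gamma\in\gK_0$, taking $G(k)=u(\gamma k\cdot0)\overline{u(k\cdot0)}$ gives
\[
(f*f^*)(\gamma)=\nu\,e_\vp(\gamma)\int_\vo u(\gamma\cdot x)\overline{u(x)}\,dx=\nu\,e_\vp(\gamma)\,I_v(\gamma,1_{\vo^\times}).
\]
In the last step we used that at least one of $ax+b$ and $cx+d$ is a unit. This proves (2).

\subsubsection{Correlations}
View $l,l'$ as linear forms on primitive vectors $(x_1,x_2)\in\vo^2$. Then $\chio(l)\overline{\chio(l')}$ is a function on the projective line. This line consists of $q+1$ residue discs, permuted by $\gK$, and $dx$ on $\vo$ extends to a $\gK$-invariant measure on it. We are integrating over the complement of two discs.

After a change of coordinates by $\gK$, we have $l'=x_2$ and $l=\Delta x_1+ex_2$, with $|\Delta|_v=|cd'-c'd|_v$. The integrand now vanishes on the disc at infinity and equals $\chio(\Delta x+e)$ on $\vo$. Since $\chi$ has conductor $\vp^r$, the mean of $\chio$ over any coset of $\vp^j$ in $\vo$ is zero when $j<r$. There are three cases.
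\begin{itemize}
\item If $v(\Delta)\le r-2$, every disc contributes zero.
\item If $v(\Delta)=r-1$, the integral over the whole line is zero. The two omitted discs contribute at most $2/q=2\rho_v(\Delta)$.
\item If $v(\Delta)\ge r$, the trivial bound is $1=\rho_v(\Delta)$.
\end{itemize}
This proves (3).

\subsection{Archimedean Places}\label{Arch}

Let $\partial$ denote $d/dx$, the holomorphic derivative if $v$ is complex. Then $\partial\chi(x)=-2\pi i\mu x^{-1}\chi(x)$.

\subsubsection{Zeta Integrals}
The substitution $y=Tz/x$ gives $\cZ_v(0)=\chi(T)\widehat g(T)$, where
\[
g=\chi V,\qquad V(z)=|z|_v^{-1}\int w(x)w(z/x)\,dx.
\]
The fixed function $V$ is nonzero, and we may assume $|1-1/z|\le1/4$ on its support. Since
\[
(\partial+2\pi i\mu)g=2\pi i\mu(1-1/z)g+\chi\,\partial V,
\]
Plancherel gives $\|(T-\mu)\widehat g(T)\|_2\le(|\mu|/4+O(1))\|\widehat g\|_2$. So at least three quarters of $\int|\widehat g|^2\asymp1$ comes from $|T-\mu|\le|\mu|/2+O(1)$. As $\widehat g\ll1$, at most one quarter comes from a small fixed neighborhood of $0$. What remains has measure $O(Q_v)$, and $|T|_v\asymp Q_v$ on it. We choose $T$ there with $|\widehat g(T)|\gg Q_v^{-1/2}$.

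For the upper bound, $W$ is supported on $|y|_v\asymp Q_v$. Cauchy--Schwarz gives $\cZ_v(s)\ll Q_v^{\Re s-1/2}\|\widehat u\|_2\ll Q_v^{\Re s-1/2}$. This proves (1).

\subsubsection{Test Functions}
Let $P$ be the group of matrices $\mat*0*1$, with a fixed right Haar measure $dp$. We normalize the Haar measure of $\PGL_2(\F_v)$ to be $dx\,dp$ on the open set of products $n(x)p$.

We first factor $W$, by a device familiar from \cite{DL71}. Let $\beta_1$ be $\max(x,0)^3/6$ times a smooth cutoff near $0$. Then $\beta_1\in C_c^2(\R)$, and $\beta_1^{(4)}$ is the Dirac mass minus a smooth function $\beta_2$. So $G(0)=\int\beta_1G^{(4)}+\int\beta_2G$ for smooth $G$. Apply this successively along the one-parameter subgroups given by a real basis of the Lie algebra of $P$, which has at most four elements. This writes $W$ as a sum of at most $16$ terms
\[
\int_P\beta(p)\,\pi(p)W'\,dp,\qquad W'=\pi(Y)W.
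\]
Here $\beta\in C_c^2(P)$ is fixed and supported close to $1$, and $Y$ is a fixed element of the enveloping algebra.

In the Kirillov model, $\mat0100$ acts by $2\pi iy$ and $\mat1000$ acts by $y\partial$. The center and the Casimir element act by scalars $\ll\Cond(\pi_v)^{O(1)}$. Solving the Casimir relation shows that $\mat0010$ acts by $y^{-1}$ times a quadratic polynomial in $y\partial$, with coefficients $\ll\Cond(\pi_v)^{O(1)}$. At a complex place this applies to the holomorphic and antiholomorphic parts separately. Since $W=w(\cdot/T)$ and $|T|\gg1$, we get $\|W'\|\ll\Cond(\pi_v)^{O(1)}$.

For each term define
\[
\Psi(z\,n(x)p)=\omega(z)^{-1}w(x)\beta(p),\qquad f(g)=\chi(g\cdot0)\Psi(g),
\]
both extended by zero. As $z\,n(x)p\cdot0=x$, the vectors $\pi(f)W'$ add up to $\widehat uW$. If the supports of $w$ and $\beta$ are small enough, then $f*f^*$ is supported in $\gZ\Omega_v$. For $\gamma\in\Omega_v$,
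\[
(f*f^*)(\gamma)=\int\chi(\gamma\cdot x)\overline{\chi(x)}\Big(\int_P\Psi(\gamma n(x)p)\overline{\Psi(n(x)p)}\,dp\Big)dx.
\]
The inner integral is a weight times a constant $\ll\Cond(\pi_v)^{O(1)}$, the loss coming from derivatives of $\omega$. This proves (2).

\subsubsection{Correlations}
With $\Delta=cd'-c'd$, we have
\[
ll'\,\partial\big(\chi(l/l')\big)=-2\pi i\mu\Delta\,\chi(l/l').
\]
Two integrations by parts bound the integral by $O(\min(1,|\mu\Delta|^{-2}))$. Since $\Delta\ll1$, this is $O(\rho_v(\Delta))$, which proves (3).

\subsection{The Mean Square}

For an invertible matrix $\gamma=\mat abcd$, put $t(\gamma)=bc/\det\gamma$. Then $1+t(\gamma)=ad/\det\gamma$. The function $t$ is unchanged by scalars and by diagonal conjugation.

\begin{lemma}\label{MeanSq}
Let $\gamma_j=\mat{a_j}{b_j}{c_j}{d_j}\in\prod_{v\in S}\Omega_v$ be finitely many matrices with $a_j,b_j\in\F_S^\times$. Suppose that for each $v\in S$ the integer $\lfloor\log_{q_v}|b_j/a_j|_v\rfloor$ is independent of $j$. Put $t_j=t(\gamma_j)$ and $I_j=\prod_{v\in S}I_v(\gamma_{j,v},\kappa_{j,v})$, with arbitrary weights. Then
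\[
\sum\nolimits_j|I_j|^2\lesssim\max_i\sum\nolimits_j\rho(t_i-t_j).
\]
\end{lemma}

\begin{proof}
Write $\chio$ and $\kappa_j$ for the products over $S$. Put $\eta_j=(b_j/a_j)/(b_1/a_1)$. It is a unit at the finite places of $S$, and $1/2\le|\eta_j|_v\le2$ at the infinite ones. We substitute $x\mapsto\eta_jx$ in $I_j$. Note that
\[
a_j\eta_jx+b_j=(b_j/b_1)(a_1x+b_1).
\]
At finite places $b_j/b_1$ is a unit, since both coefficient vectors are primitive. Hence $|I_j|=|\langle G,E_j\rangle|$ in $\mathrm{L}^2(\F_S)$, where
\[
G(x)=\chio(a_1x+b_1)\overline{\chio(x)},\qquad E_j(x)=\chio(c_j\eta_jx+d_j)\,\overline{\kappa_j(\eta_jx)}\prod_{v\in S}|\eta_j|_v.
\]
We may restrict $G$ to $|x|\le3$ at each infinite place, so that $\|G\|_2\lesssim1$.

The norm of a Gram matrix is at most its largest absolute row sum. This gives the Bessel inequality of Hal\'asz and Bombieri,
\[
\sum\nolimits_j|\langle G,E_j\rangle|^2\le\|G\|_2^2\,\max_i\sum\nolimits_j|\langle E_i,E_j\rangle|.
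\]
By Proposition \ref{MainLoc}(3), $\langle E_i,E_j\rangle\lesssim\rho(\Delta_{ij})$, where
\[
\Delta_{ij}=c_i\eta_id_j-c_j\eta_jd_i=\frac{\eta_i}{b_ia_j}(b_ic_ia_jd_j-b_jc_ja_id_i)=\frac{\eta_i\det\gamma_i\det\gamma_j}{b_ia_j}(t_i-t_j).
\]
At each $v\in S$, the numerator of the last fraction has size $\asymp1$ and the denominator is $O(1)$. So $|\Delta_{ij}|_v\gg|t_i-t_j|_v$, and the lemma follows.
\end{proof}

\section{Global Estimations}

Let $h$ be the convolution of $6d_\F$ copies of $1_{[0,1]}$. Then $0\le h\le1$, $\int h=1$, and $h$ is supported in $[0,6d_\F]$. For $|\Re s|\le2$,
\[
\widetilde h(s):=\int h(\xi)e^{-s\xi}\,d\xi=\Big(\frac{1-e^{-s}}s\Big)^{6d_\F}\ll e^{O(d_\F)}(1+|s|)^{-6d_\F}.
\]
This decay absorbs the growth in Lemma \ref{Convex} at a cost of only $e^{O(d_\F)}$.

\subsection{Truncation}

\begin{lemma}\label{Trunc}
We have $\cZ(0)\lesssim N^{3/4}Q^{-1/8}+\sup_y|\varphi(a(y))|$, with $y$ as in \eqref{Range}.
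\end{lemma}

\begin{proof}
For real $\xi$, Mellin inversion gives
\[
\mathcal{P}(\xi):=\int_{\F^\times\backslash\A^\times}\varphi(a(y))\chi(y)h(\xi-\log|y|_\A)\,d^\times y=\int_{\Re s=\pm1/2}\cZ(s)\widetilde h(-s)e^{-s\xi}\frac{ds}{2\pi i},
\]
and $\cZ(0)=\int\mathcal{P}(\xi)\,d\xi$.

We bound \eqref{Hecke} by Lemma \ref{Convex} and Proposition \ref{MainLoc}(1). On $\Re s=1/2$ we get $\cZ(s)\lesssim(1+|s|)^{4d_\F}$. On $\Re s=-1/2$, the $L$-function contributes $N^{1/2}Q(1+|s|)^{4d_\F}$ and the local integrals contribute $Q^{-1}$. The Euler factor at $\vp\mid\iq$ is trivial unless $\vp\mid\iN$, so by (b) removing these factors costs $\lesssim N^{1/4}$. Therefore
\[
\mathcal{P}(\xi)\lesssim N^{3/4}e^{-|\xi|/2}.
\]
We use this for $|\xi|>\frac14\log Q$. For the other $\xi$ we use $|\mathcal{P}(\xi)|\le V_1\sup_y|\varphi(a(y))|$.
\end{proof}

\subsection{Size of the Amplifier}

\begin{lemma}\label{Ampl}
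Let $\cA(X)=\sum_{\Nr(\il)\le X}|\lambda(\il)|^2$, over $\il$ prime to $\iN\iq$. For $1\le X\le Q$, we have $\cR X\lesssim N^{1/2}\cA(X)$.
\end{lemma}

\begin{proof}
The Dirichlet series of $|\lambda(\il)|^2$ is $L^\Sigma(s,\pi\times\widetilde\pi)/\zeta_\F^\Sigma(2s)$. Thus
\[
\cA(X)\ge\sum_\il|\lambda(\il)|^2h\Big(\log\frac X{\Nr(\il)}\Big)=\int_{\Re s=2}\frac{L^\Sigma(s,\pi\times\widetilde\pi)}{\zeta_\F^\Sigma(2s)}\,\widetilde h(s)X^s\frac{ds}{2\pi i}.
\]
Move the contour to $\Re s=1/2+\epsilon$. The pole contributes $\widetilde h(1)\cR X$, and $\widetilde h(1)=(1-e^{-1})^{6d_\F}$. On the new line each removed Euler factor costs $O(1)$, by (b). Lemma \ref{Convex} then gives
\[
\cR X\lesssim\cA(X)+N^{1/2}X^{1/2}.
\]
It remains to show that $X^{1/2}\lesssim\cA(X)$.

Let $\mathcal{B}(X)\ge1$ count the squarefree $\im$ of norm at most $X$. Its Dirichlet series is $\zeta_\F^\Sigma(s)/\zeta_\F^\Sigma(2s)$, whose residue is $\gtrsim1$ by (c). The same argument gives $X\lesssim\mathcal{B}(X)+X^{1/2}$. So either $X\lesssim\mathcal{B}(X)$ or $X\lesssim1$, and in both cases $X\lesssim\mathcal{B}(X)$.

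For $\vp\notin\Sigma$ we have $|\lambda(\vp)^2-\lambda(\vp^2)|=1$, the relation used for amplification in \cite{IS95}. So one of $|\lambda(\vp)|$ and $|\lambda(\vp^2)|$ is at least $1/2$. For each squarefree $\im$ of norm at most $X^{1/2}$, we can therefore choose $\il$ with $\im\mid\il\mid\im^2$ and $|\lambda(\il)|\gtrsim1$. These $\il$ are distinct, so $\cA(X)\gtrsim\mathcal{B}(X^{1/2})\gtrsim X^{1/2}$.
\end{proof}

\subsection{The Geometric Side}

For adeles $\alpha,\alpha'$, write $\alpha\preceq\alpha'$ if $|\alpha_v|_v\le|\alpha'_v|_v$ at all finite places and $|\alpha_v|_v\ll|\alpha'_v|_v$ at all infinite places.

\begin{proposition}\label{Geom}
If $y$ satisfies \eqref{Range}, then for any choice of representatives and weights,
\[
\sum_{\Nr(\il)\le Q^{1/2}}\frac1{\Nr(\il)}\Big(\sum_{\gamma\in\Gamma(\il)}|I(\gamma)|\Big)^2\lesssim1.
\]
\end{proposition}

\begin{proof}
Let $\gamma=\mat abcd\in\Gamma(\il)$ and $t=t(\gamma)\in\F$. The condition at infinity forces $ad\ne0$, so $t\ne-1$. Regard $\il$ as an idele with component $1$ at the places in $S$. The entries $a_v,b_v,c_v,d_v$ of $\gamma_v$ form adeles $\preceq1$, and they satisfy
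\[
b_vc_v=t\det\gamma_v,\qquad a_vd_v=(1+t)\det\gamma_v,\qquad a_v/d_v=a/d,\qquad b_v/a_v=b/(ay_v).
\]
It follows that
\begin{equation}\label{Sizes}
t,\,1+t\preceq\frac1\il,\qquad(1+t)\il\preceq\frac ad\preceq\frac1{(1+t)\il},\qquad t\il\preceq\frac b{ay}\preceq\frac1{(1+t)\il}.
\end{equation}
By the product formula and Lemma \ref{Count}(3), for given $\il$ and $t$ the ratio $a/d$ takes $\lesssim1$ values. If $t\ne0$, the same holds for $b/a$.

\medskip
\noindent\emph{Step 1: triangular matrices.} Suppose $c=0$, and fix $\il$ and $a/d$. Then $\gamma$ is determined by the point $\xi=(b/(ay_v))_{v\in S}$ of $\F_S$. Proposition \ref{MainLoc}(3), applied to the forms $a_vx+b_v$ and $x$, gives $I(\gamma)\lesssim\rho(\xi)$. By \eqref{Sizes} and the product formula, these points are bounded, and any two distinct ones satisfy
\[
\prod_{v\in S}|\xi-\xi'|_v\ge(|y|_\A\Nr(\il))^{-1}.
\]
Lemma \ref{Count}(2) gives $\sum|I(\gamma)|\lesssim1+|y|_\A\Nr(\il)/Q\lesssim1$. The case $b=0$ is the same, with the forms $1$ and $c_vx+d_v$, the point $\xi=(cy_v/d)_{v\in S}$, and $|y|_\A^{-1}$ in place of $|y|_\A$. So the matrices with $t=0$ contribute $\lesssim\sum_\il\Nr(\il)^{-1}\lesssim1$.

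\medskip
\noindent\emph{Step 2: the mean square over $t$.} Let $\mathcal{T}$ be the set of nonzero values of $t$ on the union of all the $\Gamma(\il)$ with $\Nr(\il)\le Q^{1/2}$. For $t\in\mathcal{T}$, choose $\gamma_t$ in this union, with $t(\gamma_t)=t$, maximizing $|I|$. Put $m(t)=|I(\gamma_t)|$. We claim that
\begin{equation}\label{Key}
\sum_{t\in\mathcal{T}}m(t)^2\lesssim1.
\end{equation}

Sort the $\gamma_t$ by the integers $j_v=\lfloor\log_{q_v}|b_v/a_v|_v\rfloor$, for $v\in S$. By \eqref{Sizes} and the product formula,
\[
\prod_{v\in S}q_v^{|j_v|}\le e^{O(d_\F)}\prod_{v\in S}|t(1+t)|_v^{-1}\le e^{O(d_\F)}Q.
\]
The number of tuples $(j_v)$ is therefore at most $(e^{O(d_\F)}Q)^\epsilon\prod_{v\in S}\sum_{j\in\mathbb{Z}}q_v^{-\epsilon|j|}$, so it is $\lesssim1$. Applying Lemma \ref{MeanSq} for each tuple, we find
\[
\sum_{t\in\mathcal{T}}m(t)^2\lesssim\max_{t'\in\mathcal{T}}\sum_{t\in\mathcal{T}}\rho(t'-t).
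\]
By \eqref{Sizes}, $\mathcal{T}$ is bounded in $\F_S$, and the denominator ideal $\ie(t)$ of each $t$ has norm at most $Q^{1/2}$. Hence distinct elements of $\mathcal{T}$ satisfy $\prod_{v\in S}|t-t'|_v\ge1/Q$. Now Lemma \ref{Count}(2), with $H=Q$, proves \eqref{Key}.

\medskip
\noindent\emph{Step 3: summation over $\il$.} If $t\ne0$, then $\gamma$ is determined by $t$, $a/d$ and $b/a$. So each $t\in\mathcal{T}$ comes from $\lesssim1$ elements of $\Gamma(\il)$, and from none unless $\ie(t)\mid\il$. By Lemma \ref{Count}(1), applied at the infinite places, there are $\lesssim\Nr(\ie)$ elements of $\mathcal{T}$ with denominator $\ie$. Cauchy--Schwarz and the divisor bound give
\[
\frac1{\Nr(\il)}\Big(\sum_{\gamma\in\Gamma(\il),\ t(\gamma)\ne0}|I(\gamma)|\Big)^2\lesssim\sum_{\ie\mid\il}\frac{\Nr(\ie)}{\Nr(\il)}\sum_{\ie(t)=\ie}m(t)^2.
\]
For fixed $\ie$, the sum of $\Nr(\ie)/\Nr(\il)$ over the multiples $\il$ of $\ie$ in our range is $\lesssim1$. We conclude by \eqref{Key}.
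\end{proof}

\section{Appendix}

\subsection{Counting Separated Points}

Let $S'$ be a finite set of places containing the infinite ones. Call $\mathcal{X}\subset\F_{S'}$ \emph{$H$-separated} if $\prod_{v\in S'}|\xi-\xi'|_v\ge1/H$ for all distinct $\xi,\xi'\in\mathcal{X}$.

\begin{lemma}\label{Count}
\begin{itemize}
\item[(1)] An $H$-separated set has at most $e^{O(d_\F)}(1+H\prod r_v)$ points in the box $\{|\xi|_v\le r_v,\ v\in S'\}$.
\item[(2)] Let $\mathcal{X}\subset\F_S$ be $H$-separated. Suppose its points satisfy $|\xi|_v\le1$ at finite places and $|\xi|_v\ll1$ at infinite places. Then $\sum_{\xi\in\mathcal{X}}\rho(\xi)\lesssim1+H/Q$.
\item[(3)] Let $\alpha,\alpha'$ be ideles with $|\alpha'/\alpha|_\A\le Q$. Then the number of $\xi\in\F^\times$ with $\alpha\preceq\xi\preceq\alpha'$ is $\lesssim1$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The product of the diameters of the sides of the box, measured by $|\cdot|_v$, is at most $4^{d_\F}\prod r_v$. Cut one archimedean side into $O(1+4^{d_\F}H\prod r_v)$ pieces, so that this product drops below $1/H$. Each resulting box contains at most one point.

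(2) Let $r_v$ run over the numbers $q_v^j/Q_v$ with $j\ge0$, up to the first that bounds $|\xi|_v$ on $\mathcal{X}$. Then
\[
\rho_v(\xi)\ll\sum_{r_v}(Q_vr_v)^{-1}1_{|\xi|_v\le r_v}.
\]
By (1), each tuple $(r_v)$ contributes $\lesssim(Q\prod r_v)^{-1}(1+H\prod r_v)\le1+H/Q$. By \eqref{DivBd}, there are $\lesssim1$ tuples.

(3) By \eqref{DivBd}, the tuple $(\lfloor\log_{q_v}|\xi|_v\rfloor)_v$ takes $\lesssim1$ values. Fix one that occurs, and let $S'$ contain its support. By the product formula, the corresponding $\xi$ form a $1$-separated set in a box with $\prod r_v\le2^{d_\F}$. Now apply (1).
\end{proof}

\subsection{The Convex Bound}

The following lemma is standard apart from its uniformity in $d_\F$.

\begin{lemma}\label{Convex}
Let $(\mathcal{L}(s),\mathcal{C})$ be one of the pairs
\[
\big((s-1)\zeta_\F(s),\,1\big),\qquad\big(L(s,\pi\otimes\chi),\,NQ^2\big),\qquad\big((s-1)L(s,\pi\times\widetilde\pi),\,N^2\big).
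\]
For $0\le\sigma=\Re s\le2$, we have $\mathcal{L}(s)\lesssim\mathcal{C}^{\max(1-\sigma,0)/2}(1+|s|)^{4d_\F}$.
\end{lemma}

\begin{proof}
Each $\mathcal{L}$ is entire of finite order. Let $L$ be the underlying $L$-function and $0<\eta\le1$. On $\Re s=-\eta$, the functional equation, Stirling's formula and (b) give
\begin{equation}\label{FE}
|L(s)|\le e^{O(d_\F)}(\Dis\,\Cond(\pi_\infty))^{O(1)}\big(\mathcal{C}(1+|s|)^{4d_\F}\big)^{1/2+\eta}\,|L(1-\overline s)|.
\end{equation}
Suppose that, for each fixed small $\eta$, we know $L(s)\lesssim1$ on $\Re s\ge1+\eta$. The lemma then follows from the Phragm\'en--Lindel\"of principle for $\mathcal{L}(s)(s+2)^{-4d_\F}$ on $-\eta\le\sigma\le1+\eta$.

To prove this bound we use a positivity argument, as in \cite{Li10}. With $\alpha_{1,\vp},\alpha_{2,\vp}$ the Satake parameters, put
\[
\Lambda(\sigma)=\log L^\Sigma(\sigma,\pi\times\widetilde\pi)=\sum_{\vp\notin\Sigma}\sum_{j\ge1}\frac{|\alpha_{1,\vp}^j+\alpha_{2,\vp}^j|^2}{j\,q_\vp^{j\sigma}}.
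\]
By (b), $\log L(s,\pi\times\widetilde\pi)\ll d_\F$ on $\Re s=2$. So \eqref{FE} with $\eta=1$, and Phragm\'en--Lindel\"of on $-1\le\sigma\le2$, give the crude estimate
\[
\Lambda(1+\eta/2)\le O\big(\log(\Dis\,\Cond(\pi_\infty)NQ)\big)+O_\eta(d_\F).
\]
Splitting the sum at $q_\vp^j=M$ shows that
\[
\Lambda(1+\eta)\le O_M(d_\F)+M^{-\eta/2}\Lambda(1+\eta/2).
\]
Taking $M$ large in terms of $\eta$ and $\epsilon$ gives $e^{\Lambda(1+\eta)}\lesssim1$.

Since $|z|\le1+|z|^2$, in all three cases $|\log L^\Sigma(s)|\le\log\zeta_\F(1+\eta)+\Lambda(1+\eta)$ on $\Re s\ge1+\eta$. The Euler factors at the primes in $\Sigma$ are bounded there, by (b). So $L(s)\lesssim1$, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHLS20} K. Aggarwal, R. Holowinsky, Y. Lin and Q. Sun, \emph{The Burgess bound via a trivial delta method}, Ramanujan J. 53 (2020), 49--74.

\bibitem{BH08} V. Blomer and G. Harcos, \emph{Hybrid bounds for twisted $L$-functions}, J. Reine Angew. Math. 621 (2008), 53--79.

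\bibitem{BH10} V. Blomer and G. Harcos, \emph{Twisted $L$-functions over number fields and Hilbert's eleventh problem}, Geom. Funct. Anal. 20 (2010), 1--52.

\bibitem{BHM07} V. Blomer, G. Harcos and P. Michel, \emph{A Burgess-like subconvex bound for twisted $L$-functions}, Forum Math. 19 (2007), 61--105.

\bibitem{Br06} F. Brumley, \emph{Effective multiplicity one on $\GL_N$ and narrow zero-free regions for Rankin--Selberg $L$-functions}, Amer. J. Math. 128 (2006), 1455--1474.

\bibitem{BTZ22} F. Brumley, J. Thorner and A. Zaman, \emph{Zeros of Rankin--Selberg $L$-functions at the edge of the critical strip}, with an appendix by C. J. Bushnell and G. Henniart, J. Eur. Math. Soc. 24 (2022); arXiv:1804.06402.

\bibitem{Bu63} D. A. Burgess, \emph{On character sums and $L$-series. II}, Proc. London Math. Soc. (3) 13 (1963), 524--536.

\bibitem{BuH97} C. J. Bushnell and G. Henniart, \emph{An upper bound on conductors for pairs}, J. Number Theory 65 (1997), 183--196.

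\bibitem{By96} V. A. Bykovski\u{\i}, \emph{A trace formula for the scalar product of Hecke series and its applications}, Zap. Nauchn. Sem. POMI 226 (1996), 14--36.

\bibitem{DL71} M. Duflo and J.-P. Labesse, \emph{Sur la formule des traces de Selberg}, Ann. Sci. \'Ecole Norm. Sup. (4) 4 (1971), 193--284.

\bibitem{DFI93} W. Duke, J. Friedlander and H. Iwaniec, \emph{Bounds for automorphic $L$-functions}, Invent. Math. 112 (1993), 1--8.

\bibitem{FKM15} \'E. Fouvry, E. Kowalski and P. Michel, \emph{Algebraic twists of modular forms and Hecke orbits}, Geom. Funct. Anal. 25 (2015), 580--657.

\bibitem{Fr89} E. Friedman, \emph{Analytic formulas for the regulator of a number field}, Invent. Math. 98 (1989), 599--622.

\bibitem{GJ78} S. Gelbart and H. Jacquet, \emph{A relation between automorphic representations of $\GL(2)$ and $\GL(3)$}, Ann. Sci. \'Ecole Norm. Sup. (4) 11 (1978), 471--542.

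\bibitem{HS20} Y. Hu and A. Saha, \emph{Sup-norms of eigenfunctions in the level aspect for compact arithmetic surfaces, II: newforms and subconvexity}, Compos. Math. 156 (2020); arXiv:1905.06295.

\bibitem{IS95} H. Iwaniec and P. Sarnak, \emph{$L^\infty$ norms of eigenfunctions of arithmetic surfaces}, Ann. of Math. 141 (1995), 301--320.

\bibitem{Ja72} H. Jacquet, \emph{Automorphic forms on $\GL(2)$. Part II}, Lecture Notes in Math. 278, Springer, 1972.

\bibitem{JL70} H. Jacquet and R. P. Langlands, \emph{Automorphic forms on $\GL(2)$}, Lecture Notes in Math. 114, Springer, 1970.

\bibitem{JPS81} H. Jacquet, I. Piatetski-Shapiro and J. Shalika, \emph{Conducteur des repr\'esentations du groupe lin\'eaire}, Math. Ann. 256 (1981), 199--214.

\bibitem{Li10} X. Li, \emph{Upper bounds on $L$-functions at the edge of the critical strip}, Int. Math. Res. Not. (2010), 727--755.

\bibitem{MV10} P. Michel and A. Venkatesh, \emph{The subconvexity problem for $\GL_2$}, Publ. Math. IH\'ES 111 (2010), 171--271.

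\bibitem{Ve10} A. Venkatesh, \emph{Sparse equidistribution problems, period bounds and subconvexity}, Ann. of Math. 172 (2010), 989--1094.

\bibitem{Wu14} H. Wu, \emph{Burgess-like subconvex bounds for $\GL_2\times\GL_1$}, Geom. Funct. Anal. 24 (2014), 968--1036.

\bibitem{Wu17} H. Wu, \emph{Explicit Burgess-like subconvex bounds for $\GL_2\times\GL_1$}, arXiv:1712.04365.

\bibitem{Ya23} L. Yang, \emph{Relative trace formula and twisted $L$-functions: the Burgess bound}, arXiv:2305.10719.

\bibitem{Ya26} L. Yang, \emph{Symmetric spectral reciprocity for $\GL(2)$ and uniform subconvexity}, arXiv:2607.04476.

\end{thebibliography}

\end{document}
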